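\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uMU}{\underline{MU}}
\newcommand{\LG}{\mathrm{L}\Gamma}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title[Motivic Eilenberg-MacLane spaces]
{Morava K-theories of motivic Eilenberg-MacLane spaces}
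\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We determine which of the connected motivic Eilenberg-MacLane spaces
$K(\ZZ(q),m)$ over $\CC$ are acyclic for algebraic Morava $K$-theory. The answer
differs from that of Ravenel and Wilson in topology: the weight must be at least
the height. For the spaces representing Chow groups the result holds over every
field of characteristic zero, and gives an Anderson-Hodgkin theorem for algebraic
$K$-theory.
\end{abstract}


\maketitle

\section{Introduction}

Anderson and Hodgkin \cite{ah} found that complex $K$-theory with finite
coefficients does not see $K(\ZZ,m)$ once $m\geq 3$. Ravenel and Wilson
\cite{rw80} extended this to all heights: $K(\ZZ,m)$ is acyclic for the $n$th
Morava $K$-theory precisely when $m\geq n+2$ (see \cite[Section~2]{hl} for a
treatment including the prime $2$). Their calculation proved the Conner-Floyd
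conjecture and underlies the theory of ambidexterity \cite{hl}. Both the spaces
and the homology theories have counterparts in algebraic geometry. The motivic
Eilenberg-MacLane spaces
\[
K(\ZZ(q),m)=\Omega^\infty\Sigma^{m,q}H\ZZ
\]
represent motivic cohomology, and in particular Chow groups when $m=2q$. Their
motives were computed by Voevodsky \cite{voevodsky} for the proof of the
Bloch-Kato conjecture. The algebraic Morava $K$-theories $K(n)$ \cite{borghesi}
generalize algebraic $K$-theory modulo $p$ and are now a tool in the study of
quadratic forms and algebraic groups \cite{ss}. This article addresses the
resulting problem: for which $q$ and $m$ is $K(\ZZ(q),m)$ acyclic for $K(n)$?

Topology supplies only a necessary condition, since complex realization loses
information. Already for $n=1$ it does not distinguish algebraic from \'etale
$K$-theory. We find that there is a second condition, on the weight. The
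hypothesis $m>q$ below says that the space is connected.

\begin{theorem}\label{thm:main}
Let $\Bbbk$ be a field of characteristic zero and let $m>q\geq 1$. Suppose that
$m\geq 2q$ or that $\Bbbk$ is algebraically closed. Then
\[
K(n)\wedge K(\ZZ(q),m)\simeq 0
\quad\text{if and only if}\quad q\geq n\ \text{ and }\ m\geq n+2.
\]
\end{theorem}

Thus the space representing $\mathrm{CH}^q$, for $q\geq2$, is acyclic up to height
$q$, whereas its complex realization is acyclic up to height $2q-2$. For example,
$K(4)\wedge K(\ZZ(3),6)$ is non-zero and has zero realization. In a fixed weight
$q<n$, no amount of delooping produces an acyclic space.

For $m\geq2q$ the theorem comes from an explicit calculation. The \emph{Chow
degree} of the bidegree $(a,b)$ is $a-2b$. Let $\overline K$ be the truncation of
$K(n)$ to Chow degree zero, recalled in Section~\ref{sec:acyclic}. Its coefficient
ring is a graded field $K_*=\FF_p[v^{\pm1}]$, and over $\CC$ it is $K(n)/\tau$.

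\begin{theorem}\label{thm:formula}
Let $\Bbbk$ have characteristic zero, and let $q\geq1$ and $m\geq\max(2q,3)$. The
part of $\overline K_{**}K(\ZZ(q),m)$ in Chow degree $c$ is
\[
\pi_c\LSym_{K_*}\bigl((\Lambda^qV)[m-q]\bigr),
\]
where $V$ is a graded $K_*$-vector space of dimension $n-1$. In particular its
dimension is that of $\mathrm{H}_c(K(\ZZ^d,m-q),\FF_p)$, where
$d=\binom{n-1}{q}$.
\end{theorem}

For $(q,m)=(1,3)$ and $(2,4)$ this is a divided power algebra on $n-1$ and
$\binom{n-1}{2}$ generators, in agreement with the topological answers of
\cite{rw80} for $K(\ZZ,3)$ and $K(\ZZ,4)$.

The proof begins with the equivalence $H\ZZ\simeq MGL/(x_1,x_2,\ldots)$ of
Hopkins, Morel and Hoyois \cite{hoyois}. It presents $K(\ZZ(q),2q)$ as the
realization of a simplicial space whose terms are products of spaces of algebraic
cobordism. These have the same homology as their topological analogues, which
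Ravenel and Wilson described in \cite{rw77}. We obtain a simplicial Hopf algebra.
A Koszul complex shows that its indecomposables are $(\Lambda^qV)[q]$ and that its
primitives are $(\Lambda^{q-1}V)[q-1]$. The indecomposables control the range
$m\geq2q$, and the primitives control the loop spaces, where $m<2q$.

The closest earlier work is that of Bachmann and Hopkins. In
\cite[Section~1]{bh} they report a formula, in terms of derived Hopf algebras, for
the ordinary motivic homology modulo $\tau$ of motivic Eilenberg-MacLane spaces in
characteristic zero, and they go on to prove a space-level analogue at the
characteristic. The idea that $K(\ZZ(q),2q)$ behaves modulo $\tau$ like a derived
$q$th symmetric power of $\PP^\infty$ is theirs, and Lemma~\ref{lem:tor} is a form
of it at finite height. We know their characteristic zero work only through that
report. The comparison with topology that we need is a form of Hopkins's Wilson
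space hypothesis. We make no claim of novelty for it, and include a proof so that
the paper is self-contained. Spitzweck and {\O}stv{\ae}r \cite{so} studied
$K(\ZZ(1),3)$ in connection with algebraic $K$-theory. Vishik \cite{vishik}
classified unstable operations between oriented theories on smooth varieties,
which concern Chow degree zero. We are not aware of a previous determination of
acyclicity in weights $q\geq2$. We do not treat the range $m\leq q$, nor fields of
positive characteristic.

Section~\ref{sec:computations} contains the algebra and uses only classical
topology. Section~\ref{sec:acyclic} proves the two theorems and deduces the
statement for algebraic $K$-theory. The appendix proves the comparison with
topology, using the description of the spaces of algebraic cobordism by finite
syntomic schemes.

\medskip

\paragraph{\bf Notation:} We fix a prime $p$ and $n\geq1$. The Lazard ring
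$L=\pi_{2*}MU=\pi_{2*,*}MGL$ is graded by half the degree, called the weight. We
choose polynomial generators $x_i\in L_i$, and one of them $v$, and put
\[
k_*=L/(p,\,x_i: x_i\neq v)=\FF_p[v],\qquad K_*=k_*[v^{-1}].
\]
We require the resulting formal group law $s+_Kt$ over $K_*$ to have height $n$.
Then $k(n)=MGL/(p,\,x_i:x_i\neq v)$ and $K(n)=k(n)[v^{-1}]$. The usual Morava
$K$-theory has $v=v_n$. Another choice, with $n=1$ and $v=x_1$, gives $KGL/p$
\cite{spitzweck}. We write $\Rea$ for complex realization, so that $\Rea K(n)$ is
a form of topological Morava $K$-theory. The smash product $E\wedge X$ is reduced
and $E_{**}X$ is unreduced.

Connectivity refers to the homotopy $t$-structure \cite{morel}, unless Chow degree
is mentioned. The spectra $MGL$ and $H\ZZ$ are connective, $\Sigma^{a,b}$ raises
connectivity by $a-b$, and $[\Sigma^{a,b}X_+,E]=0$ if $X$ is smooth and $E$ is
$N$-connective with $N>a-b+\dim X$. We write $\LSym$ and $\LG^r$ for the derived
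functors \cite{dp} of the symmetric algebra and of the divided powers, and
$S^i_\bullet$ for the $i$th smash power of the simplicial circle
$\Delta^1/\partial\Delta^1$.

\section{Homology computations}\label{sec:computations}

In this section we compute the homology of a resolution of $K(\ZZ,m)$ by products
of the spaces $\uMU_{2j}=\Omega^\infty\Sigma^{2j}MU$. If $Y$ has free integral
homology concentrated in even degrees, we write $k_*Y=k_*\otimes_LMU_{2*}Y$ and
$K_*Y=k_*Y[v^{-1}]$.

The coalgebras $k_*\uMU_{2j}$, $j\in\ZZ$, form a Hopf ring, with products $*$ and
$\circ$ induced by addition and multiplication. We call $j$ the \emph{index}. An
element $a\in L_i$ gives a grouplike element $[a]$ of index $-i$. The orientation
$\CC\PP^\infty\to\uMU_2$ gives elements $b_i$ of index $1$ and weight $i$, where
$b_0$ is the unit for $*$, and the series $b(s)=\sum_{i\geq0}b_is^i$ is grouplike.
Let $\sum a_{ij}s^it^j$ be the universal formal group law.

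\begin{theorem}[Wilson \cite{wilson}, Ravenel-Wilson \cite{rw77}]\label{thm:rw}
The identity component of $\uMU_{2j}$ has free integral homology concentrated in
even degrees, and its homology and cohomology over $\ZZ_{(p)}$ are polynomial
algebras. The Hopf ring $k_*\uMU_{2*}$ is generated over the Hopf ring $k_*[L]$ by
the $b_i$, subject only to the relation
\begin{equation}\label{eq:rw}
b(s+_Kt)=\mathop{*}_{i,j}\ [a_{ij}]\circ b(s)^{\circ i}\circ b(t)^{\circ j}.
\end{equation}
\end{theorem}

Let $Q_j$ and $P_j$ be the indecomposables and the primitives of $k_*\uMU_{2j}$.
The first statement has the following standard consequences. For $j\geq1$ the
algebra $k_*\uMU_{2j}$ is polynomial, and its underlying coaugmented coalgebra is
isomorphic to the divided power coalgebra $\Gamma(P_j)$. For $j\geq2$ the two bar
spectral sequences leading from $\uMU_{2j-2}$ to $\uMU_{2j}$ collapse, and the
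double suspension is a bijection
\begin{equation}\label{eq:susp}
Q_{j-1}\cong P_j,
\end{equation}
which raises the weight by one and commutes with the operators $[a]\circ-$.

The sum $Q=\bigoplus_jQ_j$ is a ring under $\circ$. We regard it as an $L$-algebra
through $a\mapsto[a]-[0]$. By the second statement (see also
\cite[Section~16]{bjw}), $Q$ is the quotient of
\[
S=k_*\otimes_\ZZ L[b_1,b_2,\ldots]
\]
by the coefficients of
\[
D(s,t)=\bar b(s+_Kt)-\sum a_{ij}\bar b(s)^i\bar b(t)^j,
\qquad \bar b(s)=\sum_{i\geq1}b_is^i.
\]

\begin{lemma}\label{lem:regular}
The kernel of $S\to Q$ is generated by a regular sequence $r_2,r_3,\ldots$, where
$r_l$ is an integral linear combination of the coefficients of $D$ in total degree
$l$.
\end{lemma}

\begin{proof}
The series $D$ has no terms of degree less than $2$. Work modulo its coefficients
in degrees less than $l$. Commutativity and associativity of the two formal group
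laws then show that the part of $D$ of degree $l$ is a symmetric $2$-cocycle. By
Lazard's lemma \cite{lazard} it is a multiple of $C_l(s,t)$, the primitive
integral polynomial proportional to $(s+t)^l-s^l-t^l$. Choose an integral linear
form on polynomials of degree $l$ with value $1$ on $C_l$, and let $r_l$ be its
value on $D$. By induction the $r_l$ generate the kernel.

In $S$ the elements $v$, $x_i$, $b_i$ and $r_l$ have index and weight $(0,|v|)$,
$(-i,0)$, $(1,i)$ and $(1,l)$. Twice the weight minus the index is therefore a
connected grading of finite type. By Theorem~\ref{thm:rw} and rationalization,
$Q_j$ is free over $k_*$, and the number of its generators of weight $w\geq0$ is
the rank of $\pi_{2w}\uMU_{2j}=L_{w-j}$. So $Q$ has the same Hilbert series as
$k_*\otimes L[b_1]$. As $r_l$ and $b_l$ have the same degree, this is the Hilbert
series of $S$ multiplied by $\prod_{l\geq2}(1-z^{\deg r_l})$. This equality
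characterizes regular sequences of homogeneous elements.
\end{proof}

\begin{lemma}\label{lem:tor}
There is a graded $K_*$-vector space $V$ of dimension $n-1$ such that the part of
$\Tor^L_s(Q,\ZZ)[v^{-1}]$ of index $j$ is $\Lambda^jV$ if $s=j$, and is zero
otherwise.
\end{lemma}

\begin{proof}
The Koszul complex on the $r_l$ resolves $Q$ by free $L/p$-modules, and these are
acyclic for $-\otimes_L\ZZ$. Hence the groups in question are the homology of
\begin{equation}\label{eq:koszul}
K_*[b_1,b_2,\ldots]\otimes\Lambda(e_2,e_3,\ldots),\qquad de_l=\bar r_l,
\end{equation}
where $e_l$ has index $1$ and homological degree $1$, and $\bar r_l$ is obtained
from $r_l$ by killing the elements of $L$ of positive weight. Since $D$ reduces to
$\bar b(s+_Kt)-\bar b(s)-\bar b(t)$, the $\bar r_l$ are linear in the $b_i$. So
\eqref{eq:koszul} is the Koszul complex of a linear map
\[
d:\bigoplus_{l\geq2}K_*e_l\longrightarrow\bigoplus_{i\geq1}K_*b_i.
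\]
It is enough to show that $d$ is onto and that its kernel $V$ has dimension $n-1$.
For then \eqref{eq:koszul} is the tensor product of $\Lambda(V)$ with the Koszul
complex of an isomorphism, whose homology is $K_*$.

This is the calculation of Lubin and Tate \cite{lt}. For a series
$f\in sK_*[[s]]$ put $\partial f=f(s+_Kt)-f(s)-f(t)$. The dual of $d$ is the
continuous map $f\mapsto(\bar r_l(f))_{l\geq2}$. By Lazard's lemma, the position
of the first non-zero entry of this sequence is the order of $\partial f$. Since
the height is $n$, there is a coordinate $y=s+\cdots$ such that $\partial y$ has
order exactly $p^n$ \cite{lazard}. If $j$ is not a power of $p$, then
$\partial(y^j)$ has order $j$. For $i\geq0$, the series
$\partial(y^{p^i})=(\partial y)^{p^i}$ has order $p^{i+n}$. These orders are
distinct, and they exhaust the integers $l\geq2$ other than $p,\ldots,p^{n-1}$.
The images of the topological basis $y,y^2,\ldots$, together with $n-1$ standard
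vectors, thus form a triangular topological basis of the target. So the dual of
$d$ is injective with cokernel of dimension $n-1$.
\end{proof}

We now construct the resolution. For a map $x:M'\to M$ of modules, let
$B_\bullet(x)$ be the bar construction with $B_s(x)=M\oplus(M')^{\oplus s}$. Its
realization is the cofiber of $x$. For $q\geq1$ put
\begin{equation}\label{eq:resolution}
F^{\tp}_\bullet=\Sigma^{2q}\colim_N\
B_\bullet(x_1)\otimes_{MU}\cdots\otimes_{MU}B_\bullet(x_N),
\end{equation}
where $x_i$ is regarded as a map $\Sigma^{2i}MU\to MU$. Each term is a sum of
modules $\Sigma^{2j}MU$ with $j\geq q$, finitely many for each $j$, and
$F_0^{\tp}=\Sigma^{2q}MU$. Up to the shift in weight, $\pi_{2*}F_\bullet^{\tp}$ is
a free simplicial resolution of the $L$-module $\ZZ$.

Indecomposables and primitives take tensor products of Hopf algebras to direct
sums. So the indecomposables of $k_*\Omega^\infty F^{\tp}_\bullet$ are the part of
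$Q\otimes^{\mathrm L}_L\ZZ$ of index $q$. By \eqref{eq:susp}, for $q\geq2$ the
primitives are the part of index $q-1$. Lemma~\ref{lem:tor} gives the following.

\begin{corollary}\label{cor:qp}
The simplicial module of indecomposables of $K_*\Omega^\infty F_\bullet^{\tp}$ is
equivalent to $(\Lambda^qV)[q]$. If $q\geq2$, the simplicial module of primitives
is equivalent to $(\Lambda^{q-1}V)[q-1]$, up to a shift in weight.
\end{corollary}

\begin{proposition}\label{prop:algebra}
Let $q\geq1$ and $e\geq0$, with $(q,e)\neq(1,0)$. Then the simplicial commutative
algebra $R_\bullet=K_*\Omega^\infty(F^{\tp}_\bullet\wedge S^e_\bullet)$ is
equivalent to $\LSym((\Lambda^qV)[q+e])$.
\end{proposition}

\begin{proof}
We first show that $\pi_0R=K_*$. If $e>0$ then $R_0=K_*$. Suppose that $e=0$ and
$q\geq2$, and let $\rho:K_*\uMU_{2q}\to\pi_0R$ be the quotient map. If $a\in L_i$
with $i>0$, there is a map $\Sigma^{2q+2i}MU\to F_1^{\tp}$ whose two faces are $a$
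and $0$. Therefore
\begin{equation}\label{eq:kill}
\rho([a]\circ z)=\epsilon(z)\qquad\text{for all }z\in K_*\uMU_{2q+2i},
\end{equation}
where $\epsilon$ is the counit. By Theorem~\ref{thm:rw} it follows that $\pi_0R$
is generated by the coefficients of
\[
\beta(s_1,\ldots,s_q)=\rho\bigl(b(s_1)\circ\cdots\circ b(s_q)\bigr).
\]
The $\circ$-product with a grouplike element distributes over $*$. So
\eqref{eq:rw} and \eqref{eq:kill} show that $\beta$ turns $+_K$ in any one
variable into multiplication. Consequently
\[
\beta([p^r](s_1),s_2,\ldots,s_q)=\beta^{p^r}=\beta(s_1,[p^r](s_2),\ldots,s_q).
\]
Since $\beta=1$ when $s_2=0$, the right side is congruent to $1$ modulo
$s_2^{p^{rn}}$. The leading coefficient of $[p^r](s_1)$ is a unit, so substituting
this series for $s_1$ is injective. Hence $\beta\equiv1$ modulo $s_2^{p^{rn}}$ for
every $r$, and $\beta=1$.

Each $R_s$ is a polynomial algebra, so the indecomposables of $R_\bullet$ compute
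its Andr\'e-Quillen homology at the augmentation. By Corollary~\ref{cor:qp} this
is $\Lambda^qV$, placed in degree $q+e$. For simplicial commutative algebras over
a field whose $\pi_0$ is that field, the Hurewicz and Whitehead theorems hold for
Andr\'e-Quillen homology \cite{quillen}. The first gives
$\pi_{q+e}R\cong\Lambda^qV$. A basis of this group defines a map
$\LSym((\Lambda^qV)[q+e])\to R_\bullet$, which is an equivalence by the second.
\end{proof}

\section{Acyclicity of motivic Eilenberg-MacLane spaces}\label{sec:acyclic}

We now transfer these computations to motivic spaces. Our spaces are defined over
$\QQ$, and $\Omega^\infty$ commutes with extension of the base field. An extension
of algebraically closed fields is conservative on motivic spectra, because the
larger field is a filtered union of smooth algebras with rational points.

The sheaf of spectra underlying a connective motivic spectrum has connective
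stalks. It follows that $\Omega^\infty$ preserves sifted colimits of connective
motivic spectra. As it also preserves finite products,
$E\mapsto\Sigma^\infty_+\Omega^\infty E$ is a colimit-preserving functor from
connective motivic spectra to commutative algebras. If $E$ is $N$-connective, then
$\Omega^\infty E$ is an $N$-fold bar construction, and so
$\Sigma^\infty\Omega^\infty E$ is $N$-connective.

\begin{lemma}\label{lem:bar}
Let $R$ be a colimit-preserving functor from connective motivic spectra, or from
connective complexes, to commutative algebras in a stable presentably symmetric
monoidal $\infty$-category. Let $I(E)$ be the fiber of $R(E)\to R(0)=\one$.
\begin{enumerate}
\item A cofiber sequence $E'\to E\to E''$ gives
$R(E'')\simeq R(E)\otimes_{R(E')}\one$.
\item The fiber of $R(E)\to\Tot^NR(\Map_*(S^1_\bullet,\Sigma E))$ is the
$(N+1)$st tensor power of $I(E)$ over $R(E)$.
\end{enumerate}
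\end{lemma}

\begin{proof}
The first statement says that $R$ preserves a pushout. The cosimplicial object
$\Map_*(S^1_\bullet,\Sigma E)$ is the \v{C}ech conerve of $E\to0$. So $R$ takes it
to the Amitsur complex of $R(E)\to\one$, and the second statement is
\cite[Proposition~2.14]{mnn}.
\end{proof}

Call an $MGL$-module \emph{free} if it is a sum of modules $\Sigma^{2j,j}MGL$ with
$j\geq1$, finitely many for each $j$. The next statement is proved in the
appendix.

\begin{proposition}\label{prop:pure}
Let $F$ be free, let $W=\Omega^\infty F$, and let $E$ be an $MGL$-module over
$\Bbbk$ with $E[1/p]\simeq0$. Then $E\wedge W_+$ is a sum of modules
$\Sigma^{2w,w}E$, and there is an isomorphism
\[
E_{**}W\cong E_{**}\otimes_LMU_{2*}(\Omega^\infty\Rea F),
\]
natural for maps of free modules defined over $\QQ$. Moreover,
$\Rea K(\ZZ(q),m)\simeq K(\ZZ,m)$ for $m>q\geq1$.
\end{proposition}

An $MGL$-module is \emph{cellular} if it lies in the localizing subcategory
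generated by the $\Sigma^{2w,w}MGL$, $w\in\ZZ$. Homotopy groups detect zero
objects among cellular modules. The homotopy of $MGL$ vanishes in negative Chow
degrees and is $L$ in Chow degree zero. Hence cellular modules carry a
$t$-structure, the Chow $t$-structure \cite{bkwx}, which truncates homotopy groups
by Chow degree. It is compatible with tensor products, and its heart is the
category of graded $L$-modules. Let $\overline L$, $\overline k$ and $\overline K$
be the commutative algebras in the heart corresponding to $L$, $k_*$ and $K_*$.
Since $p,x_1,x_2,\ldots$ is a regular sequence,
\[
\overline L\otimes_{MGL}K(n)\simeq\overline K.
\]
Cellular $\overline k$-modules form the derived category of graded $k_*$-modules.
For a motivic space $Y$ let $h(Y)$ be the complex corresponding to the
cellularization of $\overline k\wedge Y_+$. Its homology in degree $c$ and weight
$w$ is $\overline k_{2w+c,w}Y$, and $h$ preserves colimits. By
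Proposition~\ref{prop:pure}, for $F$ free the complex $h(\Omega^\infty F)$ is the
module $k_*\Omega^\infty\Rea F$ in degree zero.

Define $F_\bullet$ as in \eqref{eq:resolution}, with $MGL$ and $\Sigma^{2q,q}$ in
place of $MU$ and $\Sigma^{2q}$. Its terms are free and $q$-connective, and
$\Rea F_\bullet=F_\bullet^{\tp}$. By \cite{hoyois} we have
$|F_\bullet|\simeq\Sigma^{2q,q}H\ZZ$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
With $e=m-2q$ we have
\begin{equation}\label{eq:realization}
K(\ZZ(q),m)\simeq|\Omega^\infty(F_\bullet\wedge S^e_\bullet)|.
\end{equation}
Applying $h$ and inverting $v$ gives the realization of the simplicial module
$R_\bullet$ of Proposition~\ref{prop:algebra}. This proves the first assertion.
The second follows because the derived symmetric algebra on $\FF_p^d[j]$, for
$j\geq1$, computes the homology of the infinite symmetric product of a wedge of
$d$ copies of $S^j$ \cite{dp}.
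\end{proof}

\begin{corollary}\label{cor:high}
Let $\Bbbk$ have characteristic zero, and let $q\geq1$ and $m\geq\max(2q,3)$. Then
$K(n)\wedge K(\ZZ(q),m)\simeq0$ if and only if $q\geq n$.
\end{corollary}

\begin{proof}
Let $M=K(n)\wedge K(\ZZ(q),m)$. By \eqref{eq:realization} and
Proposition~\ref{prop:pure}, $M$ is cellular and its homotopy lies in non-negative
Chow degrees. If $M\neq0$, its lowest Chow homotopy group is also that of
$\overline L\otimes_{MGL}M\simeq\overline K\wedge K(\ZZ(q),m)$. So $M=0$ if and
only if the reduced $\overline K$-homology vanishes. By Theorem~\ref{thm:formula}
this happens if and only if $\Lambda^qV=0$.
\end{proof}

When $m<2q$ there is no such bound on Chow degrees in advance. We work over $\CC$,
where the missing information is supplied by topology. Here
$H^{**}(\CC,\FF_p)=\FF_p[\tau]$, so the slice spectral sequence of $MGL/p$
collapses, and realization $\pi_{a,b}(MGL/p)\to\pi_a(MU/p)$ is bijective for
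$a\geq2b$. The preimage of $1$ in $\pi_{0,-1}$ extends to a map of $MGL$-modules
$\tau:\Sigma^{0,-1}MGL/p\to MGL/p$. Its cofiber has homotopy $L/p$, and hence
$k(n)/\tau\simeq\overline k$ and $K(n)/\tau\simeq\overline K$. In particular
$\overline k$ is connective.

\begin{lemma}\label{lem:tau}
Let $X$ be a pointed motivic space over $\CC$ such that $MGL/p\wedge X$ is
cellular. If $\overline K\wedge X$ and $\Rea(K(n)\wedge X)$ are zero, then so is
$K(n)\wedge X$.
\end{lemma}

\begin{proof}
For a cellular module $C$, realization induces an isomorphism
\[
\colim\bigl(\pi_{a,b}(C/p)\xrightarrow{\tau}\pi_{a,b-1}(C/p)
\xrightarrow{\tau}\cdots\bigr)\cong\pi_a\Rea(C/p),
\]
since both sides are homology theories in $C$ which agree on the generators. The
module $K(n)\wedge X$ is of the form $C/p$ with $C$ cellular, and $\tau$ acts
invertibly on it. So its homotopy groups are those of its realization.
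\end{proof}

\begin{proposition}\label{prop:low}
Let $\Bbbk=\CC$, let $q<m<2q$, and let $X=K(\ZZ(q),m)$. Then $MGL/p\wedge X$ is
cellular, and $h(X)[v^{-1}]$ has an exhaustive increasing filtration whose
quotients are, up to shifts in weight,
\[
\LG^r\bigl((\Lambda^{q-1}V)[m-q-1]\bigr),\qquad r\geq0.
\]
The term with $r=0$ is the contribution of the base point.
\end{proposition}

\begin{proof}
Put $i=2q-m$, so that $1\leq i\leq q-1$. The spectra $\Sigma^{-i}F_s$ are
$1$-connective, and $X\simeq|\Omega^\infty\Sigma^{-i}F_\bullet|$. Apply
Lemma~\ref{lem:bar}(2) with $R=\Sigma^\infty_+\Omega^\infty$. If $E$ is
$1$-connective, the fiber occurring there is $(N+1)$-connective.

The cellularization of an $N$-connective $MGL$-module can be built from cells
$\Sigma^{a,b}MGL$ with $a-b\geq N$, so the cofiber of the cellularization map is
again $N$-connective. Hence a module is cellular if it maps to cellular modules
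with fibers of arbitrarily high connectivity. Induction on $i$, starting from
Proposition~\ref{prop:pure}, now shows that
$MGL/p\wedge\Omega^\infty\Sigma^{-i}F$ is cellular for every $q$-connective free
module $F$. This proves the first assertion.

The same connectivity estimate, used $i$ times and followed by passage to the
diagonal, gives equivalences
\[
h(\Omega^\infty\Sigma^{-i}F_s)\simeq\Tot C^\bullet_s,\qquad
C^t_s=k_*\Omega^\infty\Map_*(S^i_t,F_s^{\tp}),
\]
natural in $s$. Here $C$ is a simplicial cosimplicial object in ordinary
coaugmented coalgebras. We give it the coradical filtration. Each $C^t_s$ is
isomorphic to a divided power coalgebra. So the $r$th quotient of the filtration
is naturally
\[
\Gamma^r\bigl(\Map_*(S^i_t,U_s)\bigr),
\]
where $U_s$ is the module of primitives of $k_*\Omega^\infty F^{\tp}_s$.

This quotient lies in weights at least $r$. In each weight the filtration is
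therefore finite, uniformly in $s$ and $t$, and it remains exhaustive after
totalization, realization and inversion of $v$. Moreover $S^i_\bullet$ has
dimension $i$ and $\Gamma^r$ has degree $r$, so the normalized cochains of the
$r$th quotient vanish above degree $ri$ \cite{dp}. Its totalization thus commutes
with realization and with inversion of $v$. By Corollary~\ref{cor:qp}, the $r$th
quotient of the resulting filtration on $h(X)[v^{-1}]$ is
\[
\Tot\LG^r\bigl(\Map_*(S^i_\bullet,U)\bigr),\qquad U=(\Lambda^{q-1}V)[q-1].
\]

Finally, $\bigoplus_r\LG^r$ preserves sifted colimits and takes direct sums to
tensor products. It is thus a colimit-preserving functor from connective complexes
to commutative algebras graded by $r$. Its augmentation ideals lie in gradings
$r\geq1$, so the fiber in Lemma~\ref{lem:bar}(2) vanishes in gradings at most $N$.
As $U[-i]$ is connective, $i$ applications of that lemma identify the last
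totalization with $\LG^r(U[-i])$. Since $q-1-i=m-q-1$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X_m=K(\ZZ(q),m)$. The space $X_{m+1}$ is the bar construction on $X_m$, so
it has a filtration with quotients $\Sigma^sX_m^{\wedge s}$, $s\geq1$.

Suppose that $X_m$ is acyclic. Then so is $X_{m'}$ for every $m'\geq m$, and
Corollary~\ref{cor:high} gives $q\geq n$. Also $X_m$ is acyclic over
$\overline\Bbbk$, hence over $\overline\QQ$, hence over $\CC$. Its realization
$K(\ZZ,m)$ is then acyclic for Morava $K$-theory, so $m\geq n+2$ by the theorem of
Ravenel and Wilson.

Conversely, suppose that $q\geq n$ and $m\geq n+2$. If $m\geq2q$, apply
Corollary~\ref{cor:high}. Otherwise $\Bbbk$ is algebraically closed, and we may
take $\Bbbk=\CC$. The realization of $K(n)\wedge X_m$ vanishes, again by Ravenel
and Wilson. By Lemma~\ref{lem:tau} and Proposition~\ref{prop:low}, it remains to
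show that the cellular module $\overline K\wedge X_m$ is zero.

If $q>n$, then $\Lambda^{q-1}V=0$ and this follows from
Proposition~\ref{prop:low}. If $q=n$, the proposition shows that the homotopy of
$\overline K\wedge X_m$ lies in Chow degrees at least $m-q-1\geq1$, because
$\LG^r$ preserves connectivity for $r\geq1$. Suppose that it is non-zero, with
lowest Chow degree $c\geq1$. Then $\overline K\wedge\Sigma^sX_m^{\wedge s}$ has
homotopy in Chow degrees at least $s(c+1)$, which exceeds $c+2$ when $s\geq2$. So
$\overline K\wedge X_{m+1}$ is non-zero, with lowest Chow degree $c+1$. Repeating
the argument gives $\overline K\wedge X_{2q}\neq0$, contrary to
Theorem~\ref{thm:formula}.
\end{proof}

At height one we obtain the analogue of the theorem of Anderson and Hodgkin.

\begin{corollary}
Let $\Bbbk$ have characteristic zero, let $A$ be an abelian group, and let
$q\geq1$ and $m\geq\max(2q,3)$. Then $KGL\wedge K(A(q),m)$ is rational, and it is
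zero if $A$ is torsion. In particular, the reduced algebraic $K$-theory of
$K(A(q),m)$ with finite coefficients vanishes.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:high}, $K(\ZZ(q),m)$ is acyclic for $KGL/p$ for every $p$.
A free simplicial resolution of $A$ presents $K(A(q),m)$ as an iterated sifted
colimit of finite products of this space, so it is acyclic as well. Thus every
prime acts invertibly on $KGL\wedge K(A(q),m)$, and there are no non-zero
$KGL$-linear maps from it to a shift of $KGL/N$. If $A$ is torsion, the stalks of
$K(A(q),m)$ are connected infinite loop spaces with torsion homotopy groups, so
its suspension spectrum is rationally zero.
\end{proof}

\section{Appendix: the spaces of algebraic cobordism}

We prove Proposition~\ref{prop:pure}. The idea is that Voevodsky's calculation
confines the cells of $\Omega^\infty F$ to non-negative Chow degrees, while a
model by smooth varieties excludes positive ones. We work over $\QQ$ until the
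last step. A \emph{motive} is an $H\FF_p$-module, and $M(X)=H\FF_p\wedge X_+$. We
use three known results.
\begin{enumerate}
\item[(A)] For $j\geq1$, the reduced motive of $K(\ZZ(j),2j)$ is a sum of motives
$\Sigma^{a,b}H\FF_p$ with $a\geq2b$ and $b\geq j$, and
$\Rea K(\ZZ(j),2j)\simeq K(\ZZ,2j)$ \cite[Section~3]{voevodsky}. By realization,
there are finitely many summands for each $a$.
\item[(B)] The slices of $MGL$ are $\Sigma^{2j,j}H\ZZ\otimes L_j$, and the
effective cover $f_NMGL$ is a colimit of modules $\Sigma^{2j,j}MGL$ with $j\geq N$
\cite{hoyois,spitzweck}. So for $F$ free, $F/f_NF$ is a finite extension of
spectra $\Sigma^{2j,j}H\ZZ$ with $j\geq1$, and both $f_NF$ and its realization are
$N$-connective.
\item[(C)] For $Y$ smooth, let $\mathcal M_Y(S)$ be the groupoid of finite
syntomic $S$-schemes with a map to $Y$, a commutative monoid under disjoint union.
Then $\Omega^\infty(MGL\wedge Y_+)$ is the motivic localization of the group
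completion of $\mathcal M_Y$ \cite[Section~3.4]{ehksy}.
\end{enumerate}

\begin{lemma}\label{lem:real}
The natural map $\Rea\Omega^\infty E\to\Omega^\infty\Rea E$ is an equivalence if
$E$ is free, or if $E=\Sigma^{m,q}H\ZZ$ with $m>q\geq1$.
\end{lemma}

\begin{proof}
Realization preserves colimits and finite products. So for connective $E$ the
source is the infinite loop space of a connective spectrum $T(E)$, the functor $T$
preserves colimits, and our map comes from a natural map $T(E)\to\Rea E$. This is
an equivalence for $\Sigma^{2j,j}H\ZZ$, by (A) and inspection of the bottom
sphere. It is therefore an equivalence for all connective shifts of this spectrum,
and for $F/f_NF$. Both $T(f_NF)$ and $\Rea f_NF$ are $N$-connective, so it is an
equivalence for $F$.
\end{proof}

\begin{definition}
A \emph{cell} is a motive $\Sigma^{a,b}H\FF_p$ with $a\geq2b\geq0$. Its dimension
is $a-b$, and it is \emph{pure} if $a=2b$. A \emph{finite complex} is a finite
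extension of cells. A motive $M$ is \emph{positive} if, for every $N$, there is a
map from a finite complex to $M$ with $N$-connective cofiber.
\end{definition}

For cells $c$ and $c'$, the group $[c,\Sigma c']$ vanishes if $\dim c'\geq\dim c$,
and also if $c$ is pure. We may therefore reorder the cells of a finite complex
$T$ in two ways. First, $T$ has an $N$-skeleton, built from the cells of dimension
at most $N$, with $(N+1)$-connective cofiber. Second, there is a cofiber sequence
\begin{equation}\label{eq:weight}
T_0\to T\to T_+,
\end{equation}
where $T_0$ is a finite sum of pure cells and $T_+$ is an extension of cells with
$a>2b$.

\begin{lemma}\label{lem:closure}
Positive motives are closed under tensor products and extensions. Suppose that for
every $N$ there is a map, in either direction, between $M$ and a positive motive,
with $N$-connective fiber. Then $M$ is positive.
\end{lemma}

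\begin{proof}
The claim for tensor products is immediate. Let $M'\to M\to M''$ be an extension
of positive motives, and choose an approximation $T''\to M''$. If the cofiber of
an approximation $T'\to M'$ is connective enough, then $T''\to\Sigma M'$ lifts to
$\Sigma T'$, and the fiber of the lift approximates $M$.

For the last claim, a map into $M$ may simply be composed with an approximation.
Given $M\to M'$ with $N$-connective fiber, choose $T\to M'$ with
$(N+1)$-connective cofiber, and replace $T$ by its $N$-skeleton. This map lifts to
$M$, and the lift has $N$-connective cofiber.
\end{proof}

\begin{lemma}\label{lem:positive}
If $F$ is free, then $M(\Omega^\infty F)$ is positive.
\end{lemma}

\begin{proof}
Put $R(E)=M(\Omega^\infty E)$. Consider a cofiber sequence $E'\to E\to E''$ of
connective spectra, with $E'=\Sigma^{2j,j}H\ZZ$, $j\geq1$, and with $R(E'')$
positive. Let $A=R(E')$ and $I=I(E')$. By (A), $I$ is positive and $1$-connective.
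The motive $J=I\otimes_A\one$ has a bar filtration with quotients
$\Sigma^sI^{\otimes(s+1)}$, $s\geq0$, so it is positive. The $r$th term of the
tower
\[
R(E)\otimes_AI^{\otimes_Ar},\qquad r\geq0,
\]
is $r$-connective. By Lemma~\ref{lem:bar}(1), the successive cofibers of the tower
are $R(E'')\otimes J^{\otimes r}$. Lemma~\ref{lem:closure} shows that $R(E)$ is
positive.

By (B) and induction, $R(F/f_NF)$ is positive. The fiber of $R(F)\to R(F/f_NF)$ is
$R(F)\otimes_{R(f_NF)}I(f_NF)$, which is $N$-connective. So $R(F)$ is positive.
\end{proof}

The next argument follows the identification of $\Omega^\infty MGL$ with a plus
construction on a Hilbert scheme in \cite{behksy}.

\begin{lemma}\label{lem:smooth}
If $F$ is free, every map from a compact motive to $M(\Omega^\infty F)$ factors
through the motive of a smooth scheme of finite type.
\end{lemma}

\begin{proof}
This property of a motive passes to retracts, sums, filtered colimits and tensor
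products. Since $\Sigma^{2j,j}MGL$ is a retract of $MGL\wedge\PP^j_+$, it is
enough to prove it for the motive of $\Omega^\infty(MGL\wedge\PP^j_+)$.

Let $\mathcal M=\mathcal M_{\PP^j}$. It is the disjoint union of the quotient
stacks $[U_d/GL_d]$, where $U_d$ classifies a syntomic algebra structure on
$\mathcal O^d$ together with a map from its spectrum to $\PP^j$. The scheme $U_d$
is of finite type. It is smooth, because these data lift along nilpotent
thickenings of affine schemes. As $GL_d$-torsors are Zariski locally trivial,
$[U_d/GL_d]$ is motivically equivalent to the union of the associated
$U_d$-bundles over the finite Grassmannians \cite[Section~4]{mv}. So
$M(\mathcal M)$ has the required property.

Let $t\in\mathcal M(\QQ)$ be a rational point of $\PP^j$. The motive of the
localized monoid $\mathcal M[t^{-1}]$ is the telescope $M(\mathcal M)[t^{-1}]$,
which has the property too. By (C), it now suffices to show that the motivic
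localization of $\mathcal M[t^{-1}]$ is grouplike. Motivic localization is
surjective on sheaves of components \cite{mv}. So we need only show that every
$Z\in\mathcal M(S)$, for $S$ henselian local, is a summand of a multiple of $t$ up
to $\Aff^1$-homotopy.

The scheme $Z$ is semilocal, so its image misses some rational hyperplane, and we
may deform the map $Z\to\PP^j$ to the constant map at $t$. Embed $Z$ in $\Aff^r_S$
with ideal $\mathfrak a$, and choose $g_1,\ldots,g_r\in\mathfrak a$ forming a
basis of $\mathfrak a/\mathfrak a^2$. For each coordinate $y_i$ choose a monic
polynomial $u_i(y_i)\in\mathfrak a^2$ of degree $d_i>\deg g_i$, and put
$f_i=u_i+g_i$. Each $f_i$ is $y_i^{d_i}$ plus terms of lower degree, so the zero
scheme of $(f_1,\ldots,f_r)$ is finite syntomic over $S$. It contains $Z$ as an
open and closed subscheme, because the $f_i$ generate
$\mathfrak a/\mathfrak a^2$. Linear interpolation between $f_i$ and
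$(y_i-1)\cdots(y_i-d_i)$ preserves the leading terms, and so it gives a homotopy
from this zero scheme to $d_1\cdots d_r$ copies of $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
The last assertion is contained in Lemma~\ref{lem:real}. For the others, we first
show that $M=M(W)$ is a sum of pure cells.

By Lemma~\ref{lem:smooth}, a map from a compact motive to $M$ factors through
$M(X)$ with $X$ smooth. By Lemma~\ref{lem:positive} it factors further through a
finite complex $T$, chosen so that $T\to M$ has $(\dim X+1)$-connective cofiber.
Since $H^{a,b}(X,\FF_p)=0$ for $a>2b$, the map $M(X)\to T$ lifts to the sum $T_0$
in \eqref{eq:weight}. Thus finite sums of pure cells are cofinal in the filtered
category of compact motives over $M$, formed in the homotopy category. The
evaluation map
\[
\bigoplus_w\pi_{2w,w}(M)\otimes_{\FF_p}\Sigma^{2w,w}H\FF_p\longrightarrow M
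\]
is an equivalence when $M$ is replaced by such a sum. Passing to the colimit, we
see that it induces a bijection on maps from every compact motive, so it is an
equivalence. By Lemma~\ref{lem:real}, there are finitely many cells in each
weight.

Next let $G=MGL\wedge W_+$. By (B), $G/p$ has a tower whose layers are sums of
pure cells, with first layer $M$, and whose remainders are increasingly
connective. Pure cells have no homotopy in Chow degree $-1$. Hence $G/p$ has none
either, and $\pi_{2*,*}(G/p)\to\pi_{2*,*}M$ is onto. A basis of $\pi_{2*,*}M$
therefore lifts through the tower $G/p^r$ to the $p$-completion $G^\wedge_p$, and
defines a map of $MGL$-modules
\[
\phi:\bigoplus_\alpha\Sigma^{2w_\alpha,w_\alpha}MGL\longrightarrow G^\wedge_p.
\]
The cofiber of $\phi/p$ is connective and is killed by $H\ZZ\otimes_{MGL}-$. As
$MGL\to H\ZZ$ has $1$-connective fiber, this cofiber is infinitely connective,
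hence zero.

So $\phi$ is a $p$-adic equivalence, and $\pi_{2*,*}G^\wedge_p$ is free over
$L\otimes\ZZ_p$ on the chosen classes. The same holds after realization. With
Lemma~\ref{lem:real}, this shows that realization gives a natural isomorphism
\[
\pi_{2*,*}G^\wedge_p\cong MU_{2*}(\Omega^\infty\Rea F)\otimes\ZZ_p.
\]
Finally, extend the base field to $\Bbbk$. Since $E[1/p]\simeq0$, tensoring with
$E$ over $MGL$ turns both $\phi$ and $G\to G^\wedge_p$ into equivalences. Hence
$E\wedge W_+\simeq\bigoplus_\alpha\Sigma^{2w_\alpha,w_\alpha}E$, and the natural
map $E_{**}\otimes_L\pi_{2*,*}G^\wedge_p\to E_{**}W$ is an isomorphism. The factor
$\ZZ_p$ may be dropped because $E_{**}$ is $p$-power torsion.
\end{proof}

\end{document}
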